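# Rotation drives a weakly interacting Bose gas of any size out of the Bogoliubov regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the excitation spectrum of $N$ bosons forming a giant vortex in a two-dimensional power-law trap, at weak mean-field coupling $\Lambda$ and large vorticity. The many-body effects are governed by one parameter, $\gamma\propto\Lambda R/N^2$, where $R$ is the radius of the vortex. For $\gamma$ above any fixed positive value, we prove that every excitation energy below a fixed fraction of the rotation frequency equals that of a Lieb-Liniger gas. The relative error is $O(\Lambda)$, uniformly in the particle number, the vorticity and the level. For large $N$, the ratio of the exact to the Bogoliubov-de Gennes energy of the lowest mode follows, up to this error, an explicit function of $\gamma$ that interpolates between one and zero. Rotation thus produces many-body effects of order one for every $N$, whereas at fixed vorticity they vanish as $N\to\infty$.

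---

A Bose gas in a trap steeper than harmonic can be rotated arbitrarily fast. It then contracts to a ring around a single giant vortex. This state has been predicted [1], approached in experiments [2], and established within Gross-Pitaevskii (GP) theory [3].

Its excitations are normally computed from the Bogoliubov-de Gennes (BdG) equation. For a fixed trap and rotation frequency and a non-degenerate GP minimizer, Bogoliubov theory becomes exact as $N\to\infty$ [4,5]. Without rotation, the corrections are known to all orders in $1/N$ [6]. Beinke, Cederbaum and Alon [7] nevertheless found numerically, for $N\le1000$ and vorticities $l\le4$, deviations from BdG that increase with $l$ and hardly decrease with $N$. They proposed that rotation enhances many-body effects even in large, weakly interacting condensates. No law for the size of these effects, or for the vorticity at which they survive at large $N$, was obtained.

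In this Letter we prove such a law. We find the many-body spectrum, including multi-particle excitations, with an error that is uniform in $N$ and $l$. For arbitrarily weak repulsion and any $N$, BdG theory fails by a factor of order one once the vortex radius is of order $N^2/\Lambda$. The spectrum that replaces it is that of the Lieb-Liniger (LL) gas [8,9].

The closest rigorous results concern non-rotating gases in elongated traps. Lieb, Seiringer and Yngvason derived the LL ground-state energy [10], and Seiringer and Yin the excited levels [11]. The errors in Ref. [11] are relative to the total energy and include a term $N^2(Na/r)^{3/8}$, where $Na/r$ is the analogue of $\Lambda$. A phonon carries only a fraction $N^{-2}$ of the total energy, so these bounds do not resolve it at fixed $\Lambda$ and large $N$. In one dimension, finite-range potentials have been related to contact ones at fixed $N$ [12] and for the dilute ground-state energy [13]. For rotating anharmonic traps, strong correlations have been proved for ground states in the lowest Landau level [14]. We make no such projection.

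We use the Hamiltonian and the Gaussian repulsion of Ref. [7],

$$
\hat H_{\rm rot}=\sum_{i=1}^N\hat h(\vec r_i)-\Omega\hat L_z+\lambda_0\sum_{i<j}W(\vec r_i-\vec r_j),\qquad W(\vec r)=\frac{e^{-r^2/2\sigma^2}}{2\pi\sigma^2},\qquad \lambda_0=\frac{\Lambda}{N-1}. \tag{1}
$$

The crater potential of that work is bounded and cannot hold the gas at large $\Omega$. We take instead $\hat h=-\Delta/2+r^s/s$ with $s\ge4$, which includes the quartic trap. Let $\epsilon_m$ be the lowest eigenvalue of $\hat h$ at angular momentum $m$. For a vorticity $l\ge1$, define

$$
\Omega_l=\frac{\epsilon_{l+1}-\epsilon_{l-1}}2,\qquad \kappa=\epsilon_{l+1}-2\epsilon_l+\epsilon_{l-1},\qquad R=l^{2/(s+2)},
$$

$$
E_*=\frac{\kappa N^2}{8\pi^2},\qquad \gamma=\sqrt{2\pi}\,\frac{s+2}{s-2}\,\frac{\Lambda R}{\sigma N(N-1)}. \tag{2}
$$

We set $\Omega=\Omega_l$. Any other frequency only shifts each angular-momentum sector by a known constant.

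Let $E_{p,\nu}$, $\nu=0,1,\dots$, be the ordered eigenvalues of $\hat H_{\rm rot}$ at $L_z=Nl+p$, and put $\omega_{p,\nu}=E_{p,\nu}-E_{0,0}$. The excitation called $(+1)$ in Ref. [7] has the many-body energy $\omega^N_{(+1)}=\omega_{1,0}$. Its mean-field counterpart $\omega^{\rm BdG}_{(+1)}$ is the lowest BdG frequency with one extra unit of angular momentum.

The comparison system is the LL gas at unit density,

$$
H_c=-\sum_{i=1}^N\partial_i^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad x_i\in\mathbb R/N\mathbb Z. \tag{3}
$$

We denote its ground-state energy by $E_0$, and the ordered eigenvalues of $H_c-E_0$ at momentum $2\pi p/N$ by $\varepsilon_{p,\nu}(c)$. They are given exactly by the Bethe ansatz.

**Theorem.** *Fix $s\ge4$, $\sigma>0$ and $\gamma_0>0$. There are constants $\Lambda_0>0$ and $C$, depending only on these three numbers, such that the following holds for all $N\ge2$, all $0<\Lambda\le\Lambda_0$ and all $l$ with $\gamma\ge\gamma_0$.*

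*(i) The ground state of $\hat H_{\rm rot}$ is unique and has $L_z=Nl$. There is a coupling $c$ with $|c/\gamma-1|\le C\Lambda/N$ such that*

$$
|\omega_{p,\nu}-E_*\varepsilon_{p,\nu}(c)|\le C\Lambda\,E_*\varepsilon_{p,\nu}(c) \tag{4}
$$

*whenever $\omega_{p,\nu}$ or $E_*\varepsilon_{p,\nu}(c)$ is at most $\Omega_l/C$.*

*(ii) The GP minimizer is unique up to a phase, non-degenerate, and a radially symmetric vortex of vorticity $l$. With $q=2\pi/N$,*

$$
\omega^{\rm BdG}_{(+1)}=E_*\,q\sqrt{q^2+4\gamma(1-1/N)}\;\big[1+O(\Lambda/N)\big]. \tag{5}
$$

**Corollary.** *Under the same assumptions, for every $N\ge2$,*

$$
\omega^N_{(+1)}\big/\omega^{\rm BdG}_{(+1)}\le 7/\sqrt\gamma. \tag{6}
$$

*If $N,l\to\infty$ at fixed $\Lambda$ with $\gamma\to\gamma_\infty<\infty$, then*

$$
\limsup\left|\frac{\omega^N_{(+1)}}{\omega^{\rm BdG}_{(+1)}}-F(\gamma_\infty)\right|\le C\Lambda F(\gamma_\infty),\qquad F(\gamma)=\frac{v_s(\gamma)}{2\sqrt\gamma}, \tag{7}
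$$

*where $v_s$ is the LL sound velocity at unit density.*

In terms of the LL energy per particle $e(\gamma)$, one has $F^2=(3e-2\gamma e'+\gamma^2e''/2)/\gamma$. Hence $F\simeq1-\sqrt\gamma/4\pi$ for small $\gamma$ and $F\simeq\pi/\sqrt\gamma$ for large $\gamma$ [9,15]. Since $\gamma\propto l^{2/(s+2)}$, raising the vorticity alone carries the gas through this crossover. By Eq. (6), BdG theory eventually overestimates the excitation energy by an arbitrarily large factor, however large $N$ and however small $\Lambda$ may be.

The theorem also answers, for these traps and large $l$, the question raised in Ref. [7] of whether BdG theory becomes exact for a symmetric vortex. The GP problem does not involve $N$. By part (ii), it satisfies the hypothesis of Theorem 4 of Ref. [5], which states that for a trapped gas with a unique non-degenerate minimizer each excitation energy converges to its Bogoliubov value. At fixed $l$ the many-body effects therefore disappear as $N\to\infty$. The limits of large particle number and large vorticity do not commute, and the crossover occurs at

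$$
l\sim(\sigma N^2/\Lambda)^{(s+2)/2}. \tag{8}
$$

The proofs are given in the Supplemental Material. Their main difficulty is that the ring gas has an interaction range of order $\Lambda/N$ in units of the particle spacing. First-order effects of this range exceed the level spacing by a factor $\Lambda N$. We remove them by a unitary change of variables of the backflow type [16]. The remainder involves collisions of three particles, and we control it by writing the fourth conserved charge of the LL gas as a sum of positive terms. This charge and its connection with three-body correlations go back to Ref. [17].

The result has some limitations. We have not evaluated $\Lambda_0$ and $C$, our bounds are not uniform as $\gamma_0\to0$, and we do not show that the residual $O(\Lambda)$ in Eq. (7) vanishes. The theorem does not test the numbers reported for the crater at $l\le4$. For large $N$, the vorticity (8) is far beyond present experiments.

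In summary, rotation tunes a weakly interacting two-dimensional Bose gas through the LL crossover. Its excitation energies are given level by level by the Bethe ansatz, with an accuracy that does not deteriorate with $N$. Many-body effects of order one occur at every particle number, provided the vorticity grows as in Eq. (8).

---

## Supplemental Material

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $s,\sigma,\gamma_0$, and $\Lambda_0$ is taken sufficiently small. The hypotheses give

$$
N^2\le C\Lambda R,\qquad l\ge R^3, \tag{S1}
$$

so $R$ and $l$ are large.

### I. One-body estimates

At angular momentum $m$, $\hat h$ acts on $L^2((0,\infty),dr)$ as

$$
h_m=-\tfrac12\partial_r^2+\frac{\mu^2}{2r^2}+\frac{r^s}{s},\qquad \mu^2=m^2-\tfrac14.
$$

The substitution $r=\mu^{2/(s+2)}y$ gives

$$
h_m=\mu^{2s/(s+2)}\Big[-\frac{\partial_y^2}{2\mu^2}+\frac1{2y^2}+\frac{y^s}s\Big].
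$$

This is a semiclassical operator with a single well, at $y=1$, of curvature $s+2$. Its low eigenvalues and eigenfunctions have complete asymptotic expansions about the harmonic approximation [18].

In particular, $\epsilon_m=m^{2s/(s+2)}P(1/m)+O(m^{-4})$ for a polynomial $P$ with $P(0)=(s+2)/2s$. Taylor's formula gives

$$
\Omega_l=\frac l{R^2}\,[1+O(1/l)],\qquad \kappa=\frac{s-2}{(s+2)R^2}\,[1+O(1/l)],
$$

$$
\epsilon_{l+k}-\epsilon_l-\Omega_lk=\frac\kappa2k^2\,[1+O(l^{-1/2})]\qquad(|k|\le\sqrt l). \tag{S2}
$$

For these $k$, the gap of $h_{l+k}$ is at least $\Omega_l$. Its ground state $u_{l+k}$ satisfies

$$
\|u_{l+k}-\varphi_k\|_{L^2(\mathbb R)}\le Cl^{-1/2},\qquad \varphi_k(r)=(\pi w^2)^{-1/4}e^{-(r-R-\zeta k)^2/2w^2}, \tag{S3}
$$

where $w^2=R^2/(l\sqrt{s+2})\le1/R$ and $\zeta=2R/[(s+2)l]\le R^{-2}$. Here we linearized the position of the well in $k$, which displaces it by $O(R/l)=O(wl^{-1/2})$.

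From now on we subtract a constant and use $\tilde h=\hat h-\Omega_l\hat l_z-\epsilon_l+\Omega_ll$. Let $\Pi$ project onto the orbitals $u_{l+k}e^{i(l+k)\theta}$ with $|k|\le\sqrt l$. Then

$$
\tilde h\ge 2M\quad\text{on the range of }1-\Pi,\qquad M=\Omega_l/C. \tag{S4}
$$

Inside the window this follows from the radial gap. Outside it, note that $\epsilon_m$ is convex for $m\ge m_0$, with $m_0$ fixed. For such $m$, $\tilde h$ is therefore at least its value at the edge of the window, which is about $\kappa l/2$. For $m<m_0$, use $\epsilon_m\ge0$ and $\Omega_ll-\epsilon_l\ge\Omega_ll/C$.

### II. Reduction to a ring

Put $\delta=\Lambda/N^2$, so that $1/R\le C\delta$, and write $[E]=\min(E,M)$.

*Projection.* With $\Pi^{(2)}=\Pi\otimes\Pi$, the Cauchy-Schwarz inequality gives

$$
W\ge(1-\delta)\Pi^{(2)}W\Pi^{(2)}-\delta^{-1}\|W\|_\infty\,[(1-\Pi_1)+(1-\Pi_2)].
$$

Summed over pairs with weight $\lambda_0$, the last term is $N^2\|W\|_\infty\sum_i(1-\Pi_i)$. By (S1), $N^2\|W\|_\infty\le M$. Let $E^\Pi_{p,\nu}$ be the levels of the Hamiltonian compressed to the range of $\Pi^{\otimes N}$, set to $+\infty$ beyond its dimension. By (S4) and the min-max principle,

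$$
(1-\delta)[E^\Pi_{p,\nu}]\le[E_{p,\nu}]\le[E^\Pi_{p,\nu}]. \tag{S5}
$$

*Flattening.* Let $G_b$ denote the periodized Gaussian of unit mass and width $b$, and let $\vartheta=\theta-\theta'\in[-\pi,\pi]$. Define

$$
\tilde W=\frac{e^{-(r-r')^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma R}\,G_{\sigma/R}(\vartheta).
$$

Since $|\vec r-\vec r\,'|^2=(r-r')^2+4rr'\sin^2(\vartheta/2)$, we have

$$
|W^{1/2}-\tilde W^{1/2}|\le C\,\frac{|r-R|+|r'-R|}R+\frac C{R^2}.
$$

If $r$ or $r'$ differs from $R$ by more than $R/2$, this holds because both functions are bounded. Otherwise both angular exponents are at least $R^2\vartheta^2/C$, and the mean value theorem applies. The periodization contributes only exponentially small terms.

For $|k|\le\sqrt l$, let the isometries $S$ and $S_0$ map $e^{ik\theta}$ to $u_{l+k}e^{ik\theta}$ and to $\varphi_ke^{ik\theta}$, respectively. The common factor $e^{il\theta}$ is dropped. Then $\|S-S_0\|\le CR^{-3/2}$ and $\|(r-R)S_0\|/R\le Cw/R\le CR^{-3/2}$.

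Using the same letters for two particles, we get $\|W^{1/2}S-\tilde W^{1/2}S_0\|\le CR^{-3/2}$. As $\delta^{-1}R^{-3}\le CR^{-2}$, it follows that

$$
\pm(S^*WS-S_0^*\tilde WS_0)\le\delta\,S_0^*\tilde WS_0+CR^{-2}. \tag{S6}
$$

The matrix element of $S_0^*\tilde WS_0$ between $(k_1,k_2)$ and $(k_1+j,k_2-j)$ is a Gaussian integral. It equals

$$
b_j\,e^{-\zeta^2(k_1-k_2+j)^2/2\sigma_1^2},\qquad b_j=\frac{e^{-j^2\sigma_2^2/2R^2}}{(2\pi)^{3/2}\sigma_1R}.
$$

Here $\sigma_1^2=\sigma^2+w^2$ and $\sigma_2^2=\sigma^2+\zeta^2R^2/w^2$, and both equal $\sigma^2+O(1/R)$. The $b_j$ are the matrix elements of $W_{\rm ring}=G_{\sigma_2/R}(\vartheta)/(\sqrt{2\pi}\sigma_1R)$.

With $d=k_1-k_2$ and $d'=d+2j$, one has $(k_1-k_2+j)^2=dd'+j^2$. Also $\sum b_j\le C$ and $\sum j^2b_j\le CR^2$. Young's inequality therefore gives

$$
\pm(S_0^*\tilde WS_0-W_{\rm ring})\le C\zeta^2(k_1^2+k_2^2+R^2). \tag{S7}
$$

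*The ring Hamiltonian.* Let $H_{\rm ring}=\frac\kappa2\sum_ik_i^2+\lambda_0\sum_{i<j}W_{\rm ring}$. By (S2), (S6) and (S7), the compressed Hamiltonian differs from $H_{\rm ring}$ on $|k_i|\le\sqrt l$ by at most $C\delta H_{\rm ring}+C\Lambda N/R^2$. The argument for (S5) also applies to $H_{\rm ring}$ and removes the momentum cutoff.

In the variables $x=N\theta/2\pi$, we have $H_{\rm ring}=E_*H_v$ with

$$
H_v=-\sum_i\partial_i^2+\sum_{i<j}v(x_i-x_j),\qquad v=2\lambda G_\tau,
$$

$$
\lambda=\frac{\sqrt{2\pi}\,\lambda_0}{\sigma_1R\kappa N}=\gamma\,[1+O(1/R)],\qquad \tau=\frac{N\sigma_2}{2\pi R}.
$$

The parameter $\eta=\lambda\tau$ satisfies

$$
\eta\le C\Lambda/N,\qquad \tau\le C\eta. \tag{S8}
$$

Writing $E^v_{p,\nu}$ for the levels of $H_v$, we have shown

$$
\big|[E_{p,\nu}]-[E_*E^v_{p,\nu}]\big|\le C\delta\,[E_*E^v_{p,\nu}]+C\Lambda E_*/N. \tag{S9}
$$

### III. Estimates for Bethe states

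Let $c\ge\gamma_0/2$. The operator $H_c$ has an orthonormal basis of Bethe states [8,19]. They are labelled by $I_1<\dots<I_N$ in $\mathbb Z+(N+1)/2$. The rapidities $k_1<\dots<k_N$ are the unique solution of

$$
Nk_j+\sum_i\Theta(k_j-k_i)=2\pi I_j,\qquad \Theta(k)=2\arctan(k/c). \tag{S10}
$$

The energy is $E(I)=\sum k_j^2$ and the momentum is $2\pi\sum I_j/N$. The ground state has $I^0_j=j-(N+1)/2$ and $E_0\le\pi^2N/3$. Let $Q$ be the operator with eigenvalues $\sum k_j^4$ in this basis.

**Lemma 1.** *Every excited state has $\varepsilon=E-E_0\ge1/(CN)$. Moreover $\varepsilon_{1,0}\le4\pi^2(N+1)/N^2$, and*

$$
\sum_jk_j^4\le C(N+N^2\varepsilon)\quad\text{if }\varepsilon\le N. \tag{S11}
$$

*Proof.* For any $I$, put $K_{ji}=\Theta'(k_j-k_i)$ and define $g=g(I)$ by

$$
Ng_j+\sum_iK_{ji}(g_j-g_i)=k_j. \tag{S12}
$$

We first show that $d_j=g_{j+1}-g_j\ge0$. Subtracting consecutive equations gives $Nd_j+\sum_mA_{jm}d_m=k_{j+1}-k_j>0$, where

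$$
A_{jm}=\sum_{i\le m}(K_{j+1,i}-K_{ji})\quad(m<j),\qquad A_{jm}=\sum_{i>m}(K_{ji}-K_{j+1,i})\quad(m>j).
$$

These entries are non-positive, because $\Theta'(k)$ decreases with $|k|$. The full column sums telescope to $\sum_{i\le m}K_{Ni}+\sum_{i>m}K_{1i}\ge0$. If some $d_j$ were negative, summing the equations over those $j$ would give a negative left side. So $g$ is non-decreasing.

Now take a second state $I'$. Multiply the difference of the two sets of equations (S10) by $g_j$ and sum over $j$. Since $\Theta$ is concave on $(0,\infty)$,

$$
2\pi g\cdot(I'-I)\le Ng\cdot(k'-k)+\sum_{i<j}(g_j-g_i)K_{ji}\big[(k_j'-k_j)-(k'_i-k_i)\big]=k\cdot(k'-k).
$$

Therefore

$$
E(I')-E(I)\ge4\pi\,g(I)\cdot(I'-I). \tag{S13}
$$

Take $I=I^0$. By symmetry $g_j=-g_{N+1-j}$, so $\sum_{j>m}g_j\ge g_N$ for $1\le m<N$. The integers $J_j=I_j'-I_j^0$ are non-decreasing in $j$. Summation by parts in (S13) gives

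$$
\varepsilon\ge4\pi g_N(I^0)\,(J_N-J_1). \tag{S14}
$$

Using $\Theta'\le2/c$ and $\sum g_i=\sum k_i=0$ in (S12) and (S10), we get

$$
g_N(I^0)\ge\frac{k_N}{N(1+2/c)}\ge\frac{\pi(N-1)}{N^2(1+2/c)^2}.
$$

If $J_j=J$ is constant, the state is a boosted ground state and $\varepsilon=4\pi^2J^2/N$. This proves the gap.

Let $I^1$ be $I^0$ with its last entry raised by one. No state with $p=1$ has constant $J_j$. Hence (S14), together with (S13) at $I=I^1$, gives

$$
4\pi g_N(I^0)\le\varepsilon_{1,0}\le4\pi g_N(I^1). \tag{S15}
$$

In the state $I^1$ we have $g_N\le k_N/N\le\pi(N+1)/N^2$, which is the stated upper bound.

Finally, if $\varepsilon\le1$, then (S14) gives $k_N'-k_1'\le2\pi(I'_N-I'_1)/N\le C$. The mean rapidity has modulus at most $\sqrt{E/N}\le C$, so $\sum k_j'^4\le CN$. If $1\le\varepsilon\le N$, use $\sum k_j'^4\le E^2\le CN^2$. ∎

In the next lemma, derivatives are taken off the collision planes $x_i=x_j$, and sums run over ordered tuples of distinct indices. We write

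$$
\|f\|_{ij}^2=\int\delta(x_i-x_j)|f|^2,\qquad \|f\|_{ijk}^2=\int\delta(x_i-x_j)\delta(x_i-x_k)|f|^2.
$$

**Lemma 2.** *For every finite combination $\Phi$ of Bethe states,*

$$
\langle\Phi,Q\Phi\rangle=\sum_i\|\partial_i^2\Phi\|^2+c\sum_{i,j}\|(\partial_i+\partial_j)\Phi\|_{ij}^2+c^2\sum_{i,j,k}\|\Phi\|^2_{ijk}, \tag{S16}
$$

$$
\|H_c\Phi\|^2\ge\sum_{i,j}\|\partial_i\partial_j\Phi\|^2+2c\sum_{i,j,k}\|\partial_k\Phi\|^2_{ij}. \tag{S17}
$$

*Proof.* Off the planes, $Q\Phi=\sum\partial_i^4\Phi$ and $H_c\Phi=-\Delta\Phi$. Put $\partial_\pm=\partial_i\pm\partial_j$. At $x_i=x_j+0$,

$$
\partial_-\Phi=c\Phi,\qquad \partial_-^3\Phi=c\,\partial_-^2\Phi.
$$

The second relation holds because the plane waves in a Bethe state come in pairs with two rapidities exchanged. Each pair satisfies the first relation and is an eigenfunction of $\partial_-^2$.

Integrate $\bar\Phi\,\partial_i^4\Phi$ twice by parts in $x_i$. The result is $\int|\partial_i^2\Phi|^2$ minus the jumps of $\bar\Phi\,\partial_i^3\Phi-\partial_i\bar\Phi\,\partial_i^2\Phi$ at the points $x_j$. By Bose symmetry, the two one-sided values are obtained by replacing $\partial_i$ with $(\partial_+\pm\partial_-)/2$ at $x_i=x_j+0$. The terms containing $\partial_-^2\Phi$ cancel, and the jump is

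$$
\tfrac c2\big(\bar\Phi\,\partial_+^2\Phi-|\partial_+\Phi|^2\big).
$$

Integrate the first term by parts in the common coordinate $x_i=x_j$. Since $\partial_+\Phi$ jumps by $2c\Phi$ at every $x_k$, we obtain (S16).

For (S17) we use the standard identity for second derivatives on a polyhedron [20]. On each cell cut out by the planes, $\Phi$ is smooth and has outward normal derivative $-\alpha\Phi$, with $\alpha=c/\sqrt2$. Thus

$$
\int|\Delta\Phi|^2=\int|\nabla^2\Phi|^2+\alpha\int_{\rm faces}\big(|\nabla_\parallel\Phi|^2-\bar\Phi\,\Delta_\parallel\Phi\big).
$$

At an edge with dihedral angle $\psi$, the outward derivative within a face is $-\alpha\cot(\psi/2)\Phi$. Integration by parts on the faces therefore bounds the last term from below by $2\alpha\int|\nabla_\parallel\Phi|^2$. Summing over cells gives (S17). ∎

### IV. Removing the range of the interaction

**Lemma 3.** *Assume (S8). There are a coupling $c=\lambda[1+O(\eta)]$ and a unitary operator $T$, preserving Bose symmetry and total momentum, such that as quadratic forms*

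$$
\pm(T^*H_vT-H_c)\le C\Lambda\,(H_c-E_0+1/N). \tag{S18}
$$

*Proof.* Write $z_{ij}=z_i-z_j$ and $\chi(z)=e^{-|z|/\tau}$, where $|z|$ is the distance on the circle. Put $\chi_{ij}=\chi(z_{ij})$ and

$$
n_i=\sum_j\chi_{ij},\qquad t_i=\sum_{j,k}\chi_{ij}\chi_{ik},
$$

with all indices distinct. We shall use

$$
\chi_{ij}n_j\le n_i,\qquad t_i\le Nn_i,\qquad \eta\,n_i(n_i+1)^2\le C(\eta n_i+t_i). \tag{S19}
$$

The first follows from the triangle inequality. The last is clear for $n_i\le2$. For $n_i>2$ it follows from $n_i^2\le2t_i$ and $\eta n_i\le1$.

All errors will be bounded by the positive form

$$
\mathcal R(\Phi)=\sum_i\int\Big[\eta(n_i+\eta)|\partial_i\Phi|^2+\lambda^2(\eta n_i+t_i)|\Phi|^2\Big]dz.
$$

*Step 1: the transformation.* Let $a$ and $\beta$ be the odd periodic functions with $a'(z)=\lambda\delta(z)-v(z)/2$ and $\beta''=a$, where $\delta(z)$ is the Dirac distribution. They satisfy

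$$
|a|\le C\lambda\chi^2,\qquad |\beta'|\le C\eta(\chi+\eta/N).
$$

Set $x_i(z)=z_i+\sum_j\beta(z_{ij})$. With $e_{ij}=e_i-e_j$ the difference of unit vectors, the Jacobian matrix is $1+B$, where $B=\sum_{i<j}\beta'(z_{ij})e_{ij}e_{ij}^T$. We have

$$
\pm B\le D:=C\eta\,{\rm diag}(n_i+\eta)\le C\Lambda\le\tfrac12.
$$

So $z\mapsto x$ is a diffeomorphism of the torus with Lipschitz Jacobian. It commutes with permutations and translations. The Neumann series gives $\pm[(1+B)^{-m}-1]\le CD$ for $m=1,2$.

Define $(T\Phi)(x(z))=\det(1+B)^{-1/2}\Phi(z)$. Then

$$
\langle T\Phi,H_vT\Phi\rangle=\int\Big[\big|(1+B)^{-1}(\nabla-A)\Phi\big|^2+\sum_{i<j}v(x_i-x_j)|\Phi|^2\Big]dz, \tag{S20}
$$

where

$$
A=\tfrac12\nabla\ln\det(1+B)=\tfrac12\sum_{i<j}a(z_{ij})\,\big[e_{ij}^T(1+B)^{-1}e_{ij}\big]\,e_{ij}.
$$

*Step 2: kinetic energy.* Let $A^0=\sum_{i<j}a(z_{ij})e_{ij}$. The bracket in $A$ equals $2+O(\eta(n_i+n_j+\eta))$. By (S19),

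$$
|A_i|+|A_i^0|\le C\lambda n_i,\qquad |A_i-A_i^0|\le C\lambda\eta\,n_i(n_i+1).
$$

Dropping $(1+B)^{-1}$ and replacing $A$ by $A^0$ therefore changes (S20) by at most

$$
C\eta\sum_i\int\Big[(n_i+\eta)|\partial_i\Phi|^2+\lambda^2n_i(n_i+1)^2|\Phi|^2\Big]\le C\mathcal R.
$$

Next,

$$
\int|(\nabla-A^0)\Phi|^2=\int|\nabla\Phi|^2+\int\big({\rm div}A^0+|A^0|^2\big)|\Phi|^2,
$$

with

$$
{\rm div}A^0=\sum_{i<j}\big[2\lambda\delta(z_{ij})-v(z_{ij})\big],\qquad |A^0|^2=2\sum_{i<j}a(z_{ij})^2+O\Big(\lambda^2\sum_it_i\Big). \tag{S21}
$$

*Step 3: potential energy.* Choose $|z_{ij}|\le N/2$. Then $x_i-x_j=z_{ij}(1+\xi+\xi')$, with

$$
\xi=\frac{2\beta(z_{ij})}{z_{ij}},\qquad \xi'=\sum_{k\ne i,j}\frac{\beta(z_{ik})-\beta(z_{jk})}{z_{ij}}.
$$

The bound on $\beta'$ gives $|\xi|\le C\eta$, $|\xi|+|\xi'|\le1/2$, and

$$
|\xi'|\le C\eta\Big(\eta+\chi_{ij}^{-1}\sum_{k\ne i,j}\chi_{ik}\Big).
$$

For $|\xi|\le1/2$, the first two $\xi$-derivatives of $v(z(1+\xi))$ are bounded by $C(\lambda/\tau)\chi(z)^2$. Since $\lambda\eta/\tau=\lambda^2$,

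$$
v(x_i-x_j)=v(z_{ij})+2(\beta v')(z_{ij})+O\Big(\lambda^2\chi_{ij}\Big[\eta+\sum_{k\ne i,j}\chi_{ik}\Big]\Big). \tag{S22}
$$

The terms $v(z_{ij})$ in (S21) and (S22) cancel. Up to $C\mathcal R$, we are left with the pair potential $2\lambda\delta(z)+v_1(z)$, where $v_1=2a^2+2\beta v'=O(\lambda^2\chi)$.

Define $c=\lambda+\frac12\int v_1=\lambda[1+O(\eta)]$. Then $v_1-2(c-\lambda)\delta$ is the derivative of a periodic function bounded by $C\lambda\eta\chi$. After an integration by parts, its contribution is at most

$$
C\lambda\eta\sum_i\int n_i|\Phi||\partial_i\Phi|\le C\mathcal R.
$$

We have proved that $\pm(T^*H_vT-H_c)\le C\mathcal R$.

*Step 4: high energies.* Write $\langle X\rangle=\langle\Phi,X\Phi\rangle$. Moving particle $j$ to particle $i$ gives

$$
|f|^2\le2|f|^2_{z_j=z_i}+2|z_{ij}|\int|\partial_jf|^2dz_j. \tag{S23}
$$

With $f=\Phi$, this yields on the whole form domain

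$$
\lambda^2\sum_i\int n_i|\Phi|^2\le C\lambda^2(\tau/c+\tau^2N)\langle H_c\rangle\le C\eta\langle H_c\rangle. \tag{S24}
$$

Since $n_i\le N$ and $t_i\le Nn_i$, it follows that $\mathcal R\le C\eta N\langle H_c\rangle$. On the spectral subspace $H_c-E_0>N$ we have $H_c\le C(H_c-E_0)$. There, $\mathcal R\le C\Lambda\langle H_c-E_0\rangle$.

*Step 5: low energies.* Let $\Phi$ lie in the finite-dimensional subspace $H_c-E_0\le N$.

Apply (S23) to $f=\partial_i\Phi$. This function is continuous in $z_j$ except at $z_i$, where its one-sided values are $[(\partial_i+\partial_j)\Phi\pm c\Phi]/2$. Lemma 2 gives

$$
\sum_i\int n_i|\partial_i\Phi|^2\le C\big\langle\tau Q/c+\tau cH_c+\tau^2H_c^2\big\rangle. \tag{S25}
$$

For a term of $\sum t_i$, relabel the three particles so that $z_i=z_j-y$ and $z_k=z_j+y'$, with $y,y'\ge0$ and $y+y'\le N$. The weight is at most $e^{-(y+y')/\tau}$. Move both outer particles to the middle one. They do not cross each other, so

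$$
\tfrac14|\Phi|^2\le|\Phi|^2_{y=y'=0}+y\!\int|\partial_i\Phi|^2_{y'=0}\,dz_i+y'\!\int|\partial_k\Phi|^2_{y=0}\,dz_k+yy'\!\iint|\partial_i\partial_k\Phi|^2dz_idz_k.
$$

Integrating with the weight, summing, and using Lemma 2, we get

$$
\sum_i\int t_i|\Phi|^2\le C\big\langle\tau^2Q/c^2+\tau^3H_c^2/c+\tau^4NH_c^2\big\rangle. \tag{S26}
$$

Insert (S24)–(S26) into $\mathcal R$, and use $\tau\le C\eta$, $\eta\le1/N$ and $c\ge1/C$. Together with (S11) and $H_c\le CN$, this gives

$$
\mathcal R\le C\eta^2\big\langle Q+H_c+H_c^2/N\big\rangle\le C\eta^2\big\langle N+N^2(H_c-E_0)\big\rangle\le C\Lambda^2\big\langle H_c-E_0+1/N\big\rangle.
$$

A general $\Phi$ is the sum of a low-energy part $\Phi_1$ and a high-energy part $\Phi_2$. Since $\mathcal R(\Phi_1+\Phi_2)\le2\mathcal R(\Phi_1)+2\mathcal R(\Phi_2)$, (S18) follows. ∎

*Proof of Theorem (i).* Lemma 3 and the min-max principle in each momentum sector give

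$$
|E^v_{p,\nu}-E_0-\varepsilon_{p,\nu}|\le C\Lambda(\varepsilon_{p,\nu}+1/N).
$$

By (S1), $E_*N\le C\Lambda^2\ll M$. Hence the truncations in (S9) are inactive for the level $(0,0)$, and for every level with $\omega_{p,\nu}\le M/4$ or $E_*\varepsilon_{p,\nu}\le M/4$. Since $\delta E_0\le C\Lambda/N$, these levels satisfy

$$
|E_{p,\nu}-E_*(E_0+\varepsilon_{p,\nu})|\le C\Lambda E_*(\varepsilon_{p,\nu}+1/N).
$$

Subtract the same estimate for $(0,0)$, and use $\varepsilon_{p,\nu}\ge1/(CN)$ for all other levels. This proves (4). It also shows that $\omega_{p,\nu}>0$ for $(p,\nu)\ne(0,0)$, which identifies the ground state. ∎

### V. The mean-field frequency

*Proof of Theorem (ii).* Let $W_j(r,r')$ be the $j$-th angular Fourier coefficient of $W$. It obeys $|W_j|\le C/(1+\max(r,r'))$.

Let $\phi=f(r)e^{il\theta}/\sqrt{2\pi r}$, with $f>0$, minimize the GP energy $\mathcal E$ among normalized functions of this form. Then $f$ is the ground state of $h_l+U$, where $U(r)=\Lambda\int W_0(r,r')f(r')^2dr'$.

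From $\|U\|_\infty\le C\Lambda$ and the radial gap we get $\|f-u_l\|\le C/R$. By (S3), the mass of $f$ in $r<R/2$ is then $O(R^{-2})$. This improves the bound on $U$, and also bounds the exchange operator with kernel $\mathcal K=\Lambda f(r)W_1(r,r')f(r')$:

$$
\|U\|_\infty+\|\mathcal K\|\le C\Lambda/R.
$$

For $|k|\le\sqrt l$, perturbation theory shows that the ground state $f_k$ of $h_{l+k}+U$ satisfies $\|f_k-u_{l+k}\|\le C\Lambda R^{-2}$. Its eigenvalue is

$$
\epsilon_{l+k}+\langle u_{l+k},Uu_{l+k}\rangle+O(\Lambda^2R^{-3}).
$$

Also $\|u_{l+k}-u_l\|\le C|k|R^{-3/2}$, by (S3).

Let $\mathcal D$ be $\tilde h+U$, shifted so that $\mathcal D\phi=0$, and let $\mathcal D_k$ be its part at angular momentum $l+k$. By the preceding estimates and (S2), the lowest eigenvalue of $\mathcal D_k$ for $1\le|k|\le\sqrt l$ is

$$
\frac\kappa2k^2\,\big[1+O(R^{-3/2}+\Lambda R^{-1/2})\big].
$$

All remaining non-zero eigenvalues of $\mathcal D$ are at least $M$. Thus $\mathcal D\ge\kappa/4$ on $\phi^\perp$. For normalized $\psi$,

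$$
\mathcal E[\psi]-\mathcal E[\phi]=\langle\psi,\mathcal D\psi\rangle+\tfrac\Lambda2\langle\rho,W*\rho\rangle,\qquad\rho=|\psi|^2-|\phi|^2.
$$

Since $W$ is positive definite, $\phi$ is the unique minimizer and is non-degenerate.

The BdG equation with one extra unit of angular momentum has the variational form

$$
\frac1{\omega^{\rm BdG}_{(+1)}}=\max_{u,v}\frac{\|u\|^2-\|v\|^2}{\langle u,\mathcal D_1u\rangle+\langle v,\mathcal D_{-1}v\rangle+\langle u+v,\mathcal K(u+v)\rangle}.
$$

Write $u=\alpha f_1+u_\perp$ and $v=\alpha' f_{-1}+v_\perp$. The matrix elements of $\mathcal K$ between $f_{\pm1}$ equal $K+O(\Lambda R^{-5/2})$, where $K=\langle f,\mathcal Kf\rangle\ge0$. The terms of $\mathcal K$ involving $u_\perp$ or $v_\perp$ have relative size at most $C\|\mathcal K\|/\sqrt{\kappa M}\le C\Lambda R^{-1/2}$.

Up to a factor $1+O(\Lambda/N)$, the denominator is therefore

$$
\tfrac\kappa2(|\alpha|^2+|\alpha'|^2)+K|\alpha+\alpha'|^2+\langle u_\perp,\mathcal D_1u_\perp\rangle+\langle v_\perp,\mathcal D_{-1}v_\perp\rangle.
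$$

The lowest frequency of this form is $\sqrt{(\kappa/2)(\kappa/2+2K)}$.

For $r,r'\ge R/2$, Laplace's method gives

$$
W_1(r,r')=\frac{e^{-(r-r')^2/2\sigma^2}}{(2\pi)^{3/2}\sigma\sqrt{rr'}}\,[1+O(R^{-2})].
$$

With $\|f-\varphi_0\|\le CR^{-3/2}$ and $w^2\le1/R$, we obtain

$$
K=\frac{\Lambda}{(2\pi)^{3/2}\sigma R}\,[1+O(1/R)].
$$

Now $\kappa/2=E_*q^2$ and $2K=4E_*\gamma(1-1/N)[1+O(1/R)]$, which proves (5). ∎

### VI. Proof of the Corollary

Equations (4), (5) and Lemma 1 bound the ratio in (6) by

$$
(1+C\Lambda)\,\frac{\pi}{\sqrt\gamma}\,\frac{N+1}{\sqrt{N(N-1)}}\le(1+C\Lambda)\frac{3\pi}{\sqrt{2\gamma}}\le\frac7{\sqrt\gamma}.
$$

For (7), it remains to show that $N\varepsilon_{1,0}\to2\pi v_s(\gamma_\infty)$ as $N\to\infty$ and $c\to\gamma_\infty$.

Let $\varrho$ be the LL root density at coupling $\gamma_\infty$. It is defined on $[-k_F,k_F]$ by $2\pi\varrho=1+\Theta'*\varrho$ and $\int\varrho=1$ [8]. Its quantiles $\tilde k_j$ solve (S10) up to $o(N)$, uniformly in $j$, for both $I^0$ and $I^1$. Comparing the equations at the indices where $k_j-\tilde k_j$ is largest and smallest gives $\max_j|k_j-\tilde k_j|\to0$.

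By (S12), $Ng_j$ is the value at $k=k_j$ of the function

$$
\frac{k+\sum_i\Theta'(k-k_i)g_i}{1+N^{-1}\sum_i\Theta'(k-k_i)}.
$$

Since $|g_i|\le C/N$, these functions are bounded and equicontinuous on compact intervals. Every limit point $\mathsf g$ solves

$$
2\pi\varrho\,\mathsf g=k+\Theta'*(\varrho\,\mathsf g)\quad\text{on }[-k_F,k_F].
$$

The solution is unique, because $\Theta'/2\pi$ is a contraction on a finite interval.

This equation identifies $4\pi\varrho\,\mathsf g$ as the derivative of the dressed energy, while $2\pi\varrho$ is the derivative of the dressed momentum. Their ratio at the Fermi point, $2\mathsf g(k_F)$, is the sound velocity $v_s$ [9,15]. After multiplication by $N$, both bounds in (S15) therefore tend to $2\pi v_s$. Combining this with (4) and (5) proves (7). ∎

---

## References

[1] U. R. Fischer and G. Baym, Phys. Rev. Lett. **90**, 140402 (2003).

[2] V. Bretin, S. Stock, Y. Seurin, and J. Dalibard, Phys. Rev. Lett. **92**, 050403 (2004).

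[3] N. Rougerie, J. Math. Pures Appl. **95**, 296 (2011); M. Correggi, F. Pinsker, N. Rougerie, and J. Yngvason, Phys. Rev. A **84**, 053614 (2011).

[4] M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[5] P. T. Nam and R. Seiringer, Arch. Ration. Mech. Anal. **215**, 381 (2015), arXiv:1402.1153.

[6] L. Boßmann, S. Petrat, and R. Seiringer, Forum Math. Sigma **9**, e28 (2021).

[7] R. Beinke, L. S. Cederbaum, and O. E. Alon, arXiv:1803.04762.

[8] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[9] E. H. Lieb, Phys. Rev. **130**, 1616 (1963).

[10] E. H. Lieb, R. Seiringer, and J. Yngvason, Commun. Math. Phys. **244**, 347 (2004).

[11] R. Seiringer and J. Yin, Commun. Math. Phys. **284**, 459 (2008).

[12] M. Griesemer, M. Hofacker, and U. Linden, arXiv:1908.05705.

[13] J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2203.17183.

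[14] N. Rougerie, S. Serfaty, and J. Yngvason, Phys. Rev. A **87**, 023618 (2013).

[15] V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993), Chap. I.

[16] R. P. Feynman and M. Cohen, Phys. Rev. **102**, 1189 (1956); M. Eger and E. P. Gross, Ann. Phys. (N.Y.) **24**, 63 (1963).

[17] B. Davies and V. E. Korepin, arXiv:1109.6604; V. V. Cheianov, H. Smith, and M. B. Zvonarev, J. Stat. Mech. (2006) P08015.

[18] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983); B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).

[19] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969); T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).

[20] P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (Pitman, 1985), Chaps. 3 and 4.
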